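\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Capacity Scaling of Cellular Networks:\\
A Short Proof and the Exact Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wide bands, large antenna arrays and dense infrastructure all add degrees of freedom to a cellular network. How many of them can be turned into rate? G\'omez-Cuba, Erkip, Rangan and Gonz\'alez-Casta\~no stated a capacity scaling law that answers this question. We show that their law cannot be proved at full strength, because it is false on part of its stated range, and we give a short proof on all of the remaining range. With a bounded number of antennas per base station, the law holds for every bandwidth and all channel phases. With a growing number, it holds for typical phases exactly up to an explicit bandwidth threshold. Above the threshold the downlink law overestimates capacity by a power of the network size, whatever the phases. The proof of the valid part uses two cuts, one beamforming estimate and, in one regime, a short recursion.
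\end{abstract}

\section{Introduction}

A cellular network with $n$ user nodes and area of order $n^\nu$ can meet growing demand in three ways:
\begin{itemize}
\item with more bandwidth, of order $n^\psi$;
\item with more base stations (BSs), of order $n^\beta$;
\item with more antennas per BS, of order $n^\gamma$.
\end{itemize}
What rate can then be guaranteed to every node? The main theorem of G\'omez-Cuba \emph{et al.} \cite[Theorem 3]{GERG} states that, for path loss exponent $\alpha$, the downlink capacity per node is
\begin{equation}\label{eq:law}
R=n^{\beta+\gamma-1+\min\left(\psi,(1-\nu)\frac{\alpha}{2}\right)+o(1)},
\end{equation}
and that the same holds in the uplink when $\beta+\gamma=1$. As in \cite{GERG}, only exponents are compared.

This paper proves or disproves \eqref{eq:law} for every value of the parameters. The outcome is governed by the threshold
\begin{equation}\label{eq:threshold}
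\psi^*=\begin{cases}
(1-\nu-\gamma)\frac{\alpha}{2}&\text{in the downlink,}\\
(1-\nu-\gamma)\frac{\alpha}{2}+\gamma&\text{in the uplink.}
\end{cases}
\end{equation}
The findings are as follows.
\begin{itemize}
\item \emph{The law is false as stated:}
Take $\alpha=4$, $\nu=1$, $\psi=0$ and $\beta=\gamma=\frac12$. Then \eqref{eq:law} gives exponent $0$. Theorem~\ref{th:ub} shows that the exponent is at most $-\frac13$ in the downlink and $-\frac16$ in the uplink, for every protocol and all channel phases.

\item \emph{The law is true for bounded arrays:}
If $\gamma=0$, it holds for all $\psi,\nu,\beta$ and all phases.

\item \emph{For growing arrays the threshold is sharp:}
If $\gamma>0$, the law holds for typical phases if and only if $\psi\le\psi^*$. Some condition on the phases is needed even there, since full rank alone is not enough.

\item \emph{One link estimate is enough:}
The same estimate covers BS links and relay links. Bursty operation removes the separate analysis of the power-limited regime, routes may be chosen arbitrarily, and in the converse an expectation replaces the exponential stripping of \cite{GERG}. Only the case $0<\gamma<1-\beta$ needs a further step, a recursion that we prove in full.
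\end{itemize}

\subsection{Relation to Prior Work}

Scaling laws and multi-hop routing over a tessellation go back to Gupta and Kumar \cite{GK}. \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} introduced hierarchical cooperation and its bursty version. Our recursion is their three-phase scheme, with the quantized transmit beamforming of Niesen, Gupta and Shah \cite{NGS}, who also treated phases that are constant in time. Multi-hop between cooperating clusters appears in \cite{NGS,OJTL}. Two ideas in our converses are also borrowed: bounding the short links of a cut by their number and the long ones by their power \cite{OJTL}, and rescaling a random channel matrix before bounding its norm \cite{OLT}.

Shin \emph{et al.} \cite{Shin} studied ad hoc traffic assisted by multi-antenna BSs. Their antennas are spread over a region comparable to the cell, so that different antennas have different nearest nodes. Jeon and Chung \cite{JC} applied hierarchical cooperation to a single multi-antenna source. The cellular model with scaling bandwidth comes from \cite{GRE,GERG}. In \cite{GERG} all antennas of a BS are at the same distance from a given node, and this is what limits the range of \eqref{eq:law}. Like \cite{GERG}, we use conjugate beamforming \cite{Marzetta}. We know of no other proof of \eqref{eq:law} and of no earlier correction to it. No result of \cite{GERG}, and no other scaling law, is assumed below.

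\subsection{Paper Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:ub} gives the upper bounds. The protocols are defined in Section~\ref{sec:protocols}. Section~\ref{sec:main} states their rate and deduces the main theorem. Sections~\ref{sec:discussion} and~\ref{sec:conclusions} contain comments and conclusions. Two proofs are given in the appendices.

\section{Network and Channel Models}
\label{sec:model}

\subsection{Network Model}

The model is that of \cite{GERG}, with the parameters of Table~\ref{tab:exp}. There are $n$ single-antenna nodes, placed independently and uniformly in a region made of $m$ regular hexagonal cells. Each cell has a BS with $\ell$ antennas at its center. The BSs do not cooperate. They only transmit in the downlink and only receive in the uplink, whereas nodes may relay in both. Dedicated relays, which in \cite{GERG} belong to a separate protocol, play no role here.

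\begin{table}[!t]
\centering
\caption{Scaling of the Parameters}
\label{tab:exp}
\begin{tabular}{lll}
Parameter&Order&Range\\ \hline
Bandwidth $W$&$n^\psi$&$\psi\ge0$\\
Area $A$&$n^\nu$&$0\le\nu\le1$\\
Number of BSs $m$&$n^\beta$&$0\le\beta\le1$\\
Antennas per BS $\ell$&$n^\gamma$&$0\le\gamma\le1-\beta$
\end{tabular}
\end{table}

In either direction, $R$ is the supremum of the rates at which all nodes can simultaneously communicate with their BSs. \emph{Every uplink statement assumes $\beta+\gamma=1$}, as does \eqref{eq:law}.

An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$. We write $f\lesssim g$ if $f\le n^{o(1)}g$ w.h.p., and $f\approx g$ if also $g\lesssim f$. Logarithms are natural, and we ignore the constant factor between bits and nats.

\subsection{Channel Model}

There are $W$ symbols per second. In each of them, antenna $j$ receives
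\begin{equation}
y_j=\sum_i d_{ij}^{-\alpha/2}h_{ij}x_i+z_j,\qquad |h_{ij}|=1,
\end{equation}
where $i$ ranges over the antennas of the other devices, $d_{ij}$ is distance and $z_j$ is white Gaussian noise. Each node and each BS has a total average power that does not grow with $n$. We take $\alpha>2$, as required in \cite[App.~A]{GERG}.

The phases of the $h_{ij}$ are fixed and known. In \cite{GERG} they are arbitrary, subject to the channel matrices having full rank. A statement holds \emph{for all phases} if, w.h.p.\ over the node positions, it is true for every choice of phases. It holds \emph{for typical phases} if it is true w.h.p.\ when the phases are drawn once, independently and uniformly. Such phases give full rank almost surely.

Rescale so that the node density and the noise variance are $1$. A cell then has area $N=n/m$, and every device has power $\Theta(\sigma)$ per symbol, where
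\[
\sigma=n^{(1-\nu)\frac{\alpha}{2}-\psi}.
\]
The sources have total power $\Theta(p)$ per cell, where
\[
p=\sigma\ \text{(downlink)},\qquad p=\ell\sigma\ \text{(uplink)}.
\]
Let $T=NR/W$ be the throughput per cell and per symbol. The law \eqref{eq:law} now reads
\begin{equation}\label{eq:lawT}
T\approx\ell\min(1,\sigma),
\end{equation}
and in both directions the threshold satisfies
\begin{equation}\label{eq:p}
p\,\ell^{-\alpha/2}=\Theta(n^{\psi^*-\psi}).
\end{equation}

\section{Upper Bounds to Capacity Scaling}
\label{sec:ub}

We use the cut-set bound \cite[Theorem 15.10.1]{CT} in its usual Gaussian form. Let $\G$ be the channel matrix from a set of devices to its complement. The messages that cross this cut have total rate per symbol at most
\begin{equation}\label{eq:cut}
\log\det(\mathbf I+\G\Q\G^H)\le\tr(\G\Q\G^H)
\end{equation}
for some input covariance $\Q$ that meets the power constraints. The right side is the total power received across the cut.

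\begin{theorem}\label{th:ub}
In both directions and for all phases,
\begin{equation}\label{eq:ub}
T\lesssim\min\left(\ell\sigma,\ \ell,\ (\ell p)^{\frac{2}{\alpha+2}}\right).
\end{equation}
\end{theorem}

\begin{proof}
For the first term, cut out one transmitter: node $1$ in the uplink, and the BS of node $1$ in the downlink. Seen from this transmitter, the receiving antennas have mean density at most $1+\ell/N=O(1)$. So w.h.p.\ none lies within distance $1/\log n$, and the sum of $d^{-\alpha}$ over those farther away has mean $O(\log^{\alpha-2}n)$. By Markov's inequality $\sum d^{-\alpha}\lesssim1$. In the uplink, one message crosses the cut, the received power is $\lesssim\sigma$, and $N=\Theta(\ell)$. In the downlink, $\Omega(N)$ messages cross w.h.p.\ and the received power is $\lesssim\ell\sigma$. Either way $T\lesssim\ell\sigma$.

For the other terms, cut all BSs from all nodes. The rate across this cut is $mT$, and $\tr\Q=O(mp)$. Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of $\G\Q^{1/2}$. W.h.p.\ no node is within $1/n$ of a BS, so the Frobenius norm $\|\G\|_F$ and $\mu_1$ are at most $n^{O(1)}$.

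Suppose that $\G=\G_1+\G_2$, where $\G_1$ has rank $K$. By Weyl's inequality, $\mu_{K+i}$ is at most the $i$th singular value of $\G_2\Q^{1/2}$. By Cauchy--Schwarz, those singular values sum to at most $\|\G_2\|_F\sqrt{\tr\Q}$. Using $\log(1+\mu_i^2)\le\mu_i$ for $i>K$, we get
\begin{equation}\label{eq:split}
\begin{split}
mT&\le\sum_i\log(1+\mu_i^2)\\
&=O\left(K\log n+\|\G_2\|_F\sqrt{mp}\right).
\end{split}
\end{equation}
The choice $\G_1=\G$ has $K\le m\ell$ and gives $T\lesssim\ell$.

Finally, let $\G_1$ keep only the entries of the BS--node pairs at distance at most $r$. Each such pair adds at most $1$ to the rank, so
\[
\E K\le\pi mr^2,\qquad
\E\|\G_2\|_F^2\le m\ell\int_r^\infty 2\pi t^{1-\alpha}\,dt .
\]
Neither variable depends on the phases, once $K$ is bounded by the number of pairs. Markov's inequality and \eqref{eq:split} give $T\lesssim r^2+\sqrt{\ell p\,r^{2-\alpha}}$. Take $r^{\alpha+2}=\ell p$.
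\end{proof}

The first two terms of \eqref{eq:ub} are the converse half of \eqref{eq:lawT}. The third contradicts the other half: if $\sigma=1$, it gives $T\lesssim\ell^{2/(\alpha+2)}$ in the downlink and $T\lesssim\ell^{4/(\alpha+2)}$ in the uplink, instead of $T\approx\ell$. This yields the example in the introduction. The next bound is needed only to show that the failure persists at arbitrarily large bandwidths.

\begin{theorem}\label{th:wide}
Let $\gamma>0$. There is $\delta=\delta(\alpha)>0$ such that $T\lesssim\ell^{1-\delta}\sigma$, for all phases in the downlink and for typical phases in the uplink.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:wide}.
\end{proof}

\section{Protocol Models}
\label{sec:protocols}

The protocols are designed for the single power level
\begin{equation}\label{eq:design}
p=\ell^{\alpha/2},
\end{equation}
at which they use power $O(\sigma)$ per device. At any other level we run them unchanged for a fraction $c\min(1,p\ell^{-\alpha/2})$ of the time. For a small constant $c>0$ this meets the average power constraints. We therefore assume \eqref{eq:design} in this section and in Appendix~\ref{app:ach}. No node transmits and receives at once.

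\subsection{Beamforming Groups}

A \emph{group} consists of an array of $k$ antennas and at most $k$ other nodes, its \emph{clients}. The array is a BS, a single node, or a team of nodes as defined below. The distances from any one client $u$ to the antennas of its array must agree within a constant factor, and $d_u$ denotes the largest of them. This requirement is automatic for a BS or a single node.

The groups that are active together have diameter at most $D$ and lie at least $D$ apart, for some $D=O(\sqrt\ell\log n)$. This separation will always cost only a constant factor in time. Indeed, each tile of a regular tiling will schedule one group at a time, the group will meet the tile, and $D$ will be a constant times the tile diameter. A tile has $O(1)$ others within distance $3D$. So $O(1)$ colors suffice to give such tiles different colors, and the colors take turns.

Each client $v$ has a stream of independent uniform code symbols $s_v=\pm1$. Write $h_{iv}$ for the coefficient between antenna $i$ and node $v$ in the direction of use. A transmitting array sends from antenna $i$ the sample
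\begin{equation}\label{eq:beam}
x_i=\frac{\sqrt\sigma}{k}\sum_{\text{clients }v}\bar h_{iv}s_v+e_i .
\end{equation}
Here $e_i$ is the error from rounding the real and imaginary parts, randomly and without bias, to an adjacent multiple of $\sqrt{\sigma/k}$. Given the symbols, these errors are independent, with mean zero and variance at most $\sigma/k$. Thus the array uses power at most $2\sigma$, and each sample is described by $O(\log n)$ bits.

In the uplink, client $v$ sends $\sqrt\sigma(d_v/D)^{\alpha/2}s_v$, and the BS decodes its client $u$ from $\ell^{-1/2}\sum_i\bar h_{iu}y_i$.

\subsection{Single-Hop, for $\beta+\gamma=1$}

Each BS divides the nodes of its cell into as few sets of size at most $\ell$ as possible, and takes each set in turn as its clients. We let $D$ be the cell diameter, which is $\Theta(\sqrt\ell)$. This protocol is used in both directions.

\subsection{Block Multi-Hop, for $\beta+\gamma<1$}

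Only the downlink is at issue here. Cut each cell into six equilateral triangles, and repeatedly cut each triangle into four. The triangles of area $a\ge\log^2n$ that arise are the \emph{$a$-blocks}. There are $O(n)$ blocks in all. By the Chernoff bound, w.h.p.\ every $a$-block holds between $a/2$ and $2a$ nodes. In each $a$-block fix a \emph{team} of $\lceil a/2\rceil$ nodes, chosen without regard to the phases.

Let $a_*$ be the block area in $[\ell\log^2n,4\ell\log^2n)$. In each $a_*$-block choose $\ell$ nodes as relays and number them. For each destination fix any simple path of touching $a_*$-blocks in its cell. The path starts at a fixed root block with a corner at the BS, and ends at the block of the destination.

Each message is cut into $\ell$ equal parts. With the root relays as its clients, the BS sends part $j$ to relay $j$. The part then passes through relay $j$ of each block on the path, and finally to the destination. These hops between nodes are scheduled by Lemma~\ref{lem:local} in Appendix~\ref{app:ach}. For $\gamma=0$ that schedule is plain time division.

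\section{Capacity Scaling and Rate Scaling of Protocols}
\label{sec:main}

\subsection{The Protocols Are Optimal up to the Threshold}

\begin{theorem}\label{th:ach}
In both directions,
\begin{equation}\label{eq:ach}
T\gtrsim\ell\min(1,p\ell^{-\alpha/2}),
\end{equation}
that is, $R\gtrsim n^{\beta+\gamma-1+\min(\psi,\psi^*)}$. This holds for all phases if $\gamma=0$, and for typical phases if $\gamma>0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

\subsection{The Range of Validity Is Exact}

Our main result follows by comparing the bounds.

\begin{theorem}\label{th:main}
Consider the downlink, or the uplink with $\beta+\gamma=1$.
\begin{enumerate}
\item If $\gamma=0$, then \eqref{eq:law} holds for all phases.
\item If $\gamma>0$ and $\psi\le\psi^*$, then \eqref{eq:law} holds for typical phases.
\item If $\gamma>0$ and $\psi>\psi^*$, then for typical phases $R$ is smaller than \eqref{eq:law} by a positive power of $n$. This is true for all phases in the downlink, and also in the uplink if $\psi\le(1-\nu)\frac\alpha2$.
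\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma=0$, then $p\ell^{-\alpha/2}=\Theta(\sigma)$, so \eqref{eq:ub} and \eqref{eq:ach} give \eqref{eq:lawT}. If $\psi\le\psi^*$, then $\sigma\ge1$, and the same bounds with \eqref{eq:p} give $T\approx\ell$, which is again \eqref{eq:lawT}.

Now let $\gamma>0$ and $\psi>\psi^*$. If $\sigma\ge1$, the law asserts $T\approx\ell$, whereas \eqref{eq:p} and the third term of \eqref{eq:ub} give
\[
T\lesssim\ell\,n^{-\frac{2(\psi-\psi^*)}{\alpha+2}}.
\]
If $\sigma<1$, the law asserts $T\approx\ell\sigma$, and Theorem~\ref{th:wide} gives a bound smaller by a factor of order $n^{\gamma\delta}$.
\end{proof}

\begin{remark}
Part 2 cannot be extended to all full-rank channels. Choose the phases in $[0,e^{-n}]$. Almost every such choice gives full rank, because each minor is a nonzero analytic function of the phases. In \eqref{eq:split}, let $\G_1$ be $\G$ with all phases set to zero. Then $K\le m$ and $\|\G_2\|_F\le e^{-n}\|\G\|_F$, so $T\lesssim1$ rather than $T\approx\ell$. The failure in part 3 does not rely on such poor conditioning.
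\end{remark}

\begin{remark}
In parts 1 and 2, the two bounds differ by a power of $\log n$ if $\gamma=0$ or $\beta+\gamma=1$. Otherwise they differ by a factor $\exp(O(\sqrt{\log n}\log\log n))$.
\end{remark}

\section{Discussion and Observations}
\label{sec:discussion}

\subsection{A base station does not have $\ell$ nearest neighbors}

The upper bound of \cite{GERG} is confirmed by Theorem~\ref{th:ub}. The error lies in achievability. The multi-hop protocol of \cite[Sec.~IV-B and App.~B]{GERG} lets a BS serve its $\ell$ closest nodes, and takes all of them to be at the nearest-neighbor distance $n^{(\nu-1)/2}$. Most of them are farther away by a factor of order $\sqrt\ell$. The resulting path loss $\ell^{\alpha/2}$ is the one in \eqref{eq:p}.

The same analysis does not count how many routes share a relay. A circle around the $\ell$ closest nodes meets only $O(\sqrt\ell)$ routing subcells, while $\ell$ streams must cross it. This is why our relays cooperate when $0<\gamma<1-\beta$. Both difficulties disappear when $\gamma=0$.

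\subsection{Separating the antennas restores the law}

Suppose that the $m\ell$ antennas are installed as single-antenna BSs, each with its own cell and its own power budget. Part 1 of Theorem~\ref{th:main}, with $\beta+\gamma$ in place of $\beta$, then gives exactly \eqref{eq:law} for all parameters and all phases. So \eqref{eq:law} is the capacity of fully distributed infrastructure, and growing co-located arrays match it only for $\psi\le\psi^*$.

\section{Conclusions}
\label{sec:conclusions}

The capacity law of \cite{GERG} holds for bounded arrays at every bandwidth, and for growing arrays with typical phases up to the threshold \eqref{eq:threshold}. In these cases it has a short elementary proof. For all other parameters it is false. There the capacity lies between the lower bound of Theorem~\ref{th:ach} and the upper bounds of Theorems~\ref{th:ub} and~\ref{th:wide}, and we have not determined its exponent.

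\appendices

\section{Proof of Theorem \ref{th:ach}}
\label{app:ach}

It suffices to prove $T\gtrsim\ell$ under \eqref{eq:design}. For fixed $n$, all amounts of data and all durations below are multiplied by a common block length that tends to infinity.

\begin{lemma}\label{lem:link}
There is $L=O(\log^\alpha n)$ such that, w.h.p., in every family of groups allowed in Section~\ref{sec:protocols}, all clients can communicate with their arrays at $1/L$ bits per symbol. This holds for typical phases, and for all phases if the arrays have bounded size.
\end{lemma}

\begin{proof}
For every array $\mathcal A$ of size $k$ and all distinct nodes $u,v$ outside it,
\begin{equation}\label{eq:cross}
\Big|\sum_{i\in\mathcal A}d_{iu}^{-\alpha/2}h_{iu}\bar h_{iv}\Big|^2
\le k\dist(u,\mathcal A)^{-\alpha}\log^2n .
\end{equation}
For $k\le\log^2n$ this is the triangle inequality. For random phases the terms are independent and centered. By Hoeffding's inequality \eqref{eq:cross} then fails with probability at most $4e^{-(\log^2n)/4}$, and there are only $O(n^3)$ triples $(\mathcal A,u,v)$.

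Also, for a point $x$ of an active group,
\begin{equation}\label{eq:pack}
\sum_{\text{other active groups }\Gamma}\dist(x,\Gamma)^{-\alpha}=O(D^{-\alpha}).
\end{equation}
To see this, draw a disc of radius $D/2$ around the point of each $\Gamma$ nearest to $x$. These discs are disjoint, so the sum is $O(D^{-2}\int_{D/2}^\infty t^{1-\alpha}dt)$.

Under \eqref{eq:beam}, client $u$ receives $s_u$ with power at least $\sigma d_u^{-\alpha}$. By \eqref{eq:cross}, the unwanted symbols and the rounding errors of an array $\mathcal A$ contribute power $O(\sigma\dist(u,\mathcal A)^{-\alpha}\log^2n)$. By \eqref{eq:pack}, their total over all active arrays, including that of $u$, is $O(\sigma d_u^{-\alpha}\log^2n)$.

In the uplink, the BS obtains $s_u$ with power $\ell\sigma D^{-\alpha}$ in noise of variance $1$. By \eqref{eq:cross}, any other client $v$ contributes at most $\sigma D^{-\alpha}\log^2n$ if it is in the same group. Otherwise it contributes at most $\sigma d^{-\alpha}\log^2n$, where $d$ is its distance to this BS. By \eqref{eq:pack} the total is $O(\ell\sigma D^{-\alpha}\log^2n)$.

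In both cases the signal to interference and noise ratio $S$ satisfies
\[
1/S\le O(\log^2n)+D^\alpha/p=O(\log^\alpha n).
\]
The disturbance is uncorrelated with $s_u$. So, for the observation $y$, the inequalities of Pinsker and Cauchy--Schwarz give
\[
I(s_u;y)\ge\tfrac12\E\big[\E[s_u|y]^2\big]
\ge\frac{|\E[s_uy]|^2}{2\E|y|^2}=\frac{S}{2(1+S)}.
\]
Independent random codebooks, with interference treated as noise, achieve all smaller rates simultaneously, whatever the contents of the messages.
\end{proof}

Our schedules are finite and fixed in advance. We apply the lemma on each time interval in which the active groups do not change.

A \emph{demand} asks each node $u$ to send $\lambda_{uv}$ bits to each node $v$. It is \emph{$a$-local} if every node sends at most one bit and receives at most one bit in total, and $\lambda_{uv}=0$ unless the $a$-blocks of $u$ and $v$ coincide or touch. Let $\tau(a)$ be the number of symbols needed to serve the worst $a$-local demand.

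\begin{lemma}\label{lem:local}
If $\beta+\gamma<1$, then $\tau(a_*)\lesssim1$, for all phases if $\gamma=0$ and for typical phases otherwise.
\end{lemma}

\begin{proof}
Let $a\le a_*$. An $a$-block has at most $2a$ bits to send. Serving its pairs one at a time, with single-node arrays, gives
\begin{equation}\label{eq:base}
\tau(a)=O(aL).
\end{equation}
If $\gamma=0$, then $a_*=O(\log^2n)$ and we are done.

Otherwise, take block areas $a<a'\le a_*$ and an $a'$-local demand. The pairs whose $a$-blocks coincide or touch are served in time $\tau(a)$. For any other pair $(u,v)$, let $U$ and $V$ be the teams of the two $a$-blocks, each of size $k=\lceil a/2\rceil$. The distance between these blocks is at least a constant times their diameter. Hence the array $U$ with clients $V$ is a group, of diameter $O(\sqrt{a'})$. By Lemma~\ref{lem:link} it can carry the $\lambda_{uv}$ bits, in $k$ equal pieces, in $L\lambda_{uv}/k$ symbols. All such pairs are served in three phases.
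\begin{enumerate}
\item Node $u$ computes the samples \eqref{eq:beam} and sends each member of $U$ its own samples. Over all pairs, a node sends $O(L\log n)$ bits. It receives $O(L\log n)\cdot2a/k=O(L\log n)$ bits. This takes time $O(L\log n)\,\tau(a)$.
\item The teams transmit, with the pairs that originate in one $a'$-block taking turns. These pairs hold at most $2a'$ bits, so this takes time $O(La'/a)$.
\item The members of $V$ pass their decoded pieces to $v$. A node sends at most $2a/k\le4$ bits and receives at most one. This takes time $4\tau(a)$.
\end{enumerate}
Hence, for a fixed power $B$ of $\log n$,
\[
\tau(a')\le B\big(\tau(a)+a'/a\big).
\]
Put $M=4^{\lceil\sqrt{\log n}\rceil}$. By \eqref{eq:base}, $\tau\le M$ at the smallest block area. From there we reach $a_*$ in $J=O(\sqrt{\log n})$ steps with $a'/a\le M$. By induction, $\tau(a_*)\le(2B)^JM=n^{o(1)}$.
\end{proof}

To finish, we show that one bit per node is delivered in time $\lesssim N/\ell$, which is the claim $T\gtrsim\ell$.

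If $\beta+\gamma=1$, then $N=\Theta(\ell)$, and by the Chernoff bound every cell holds $O(\ell\log n)$ nodes w.h.p. So single-hop takes time $O(L\log n)$ in either direction.

If $\beta+\gamma<1$, every cell holds at most $2N$ nodes. Each root relay gets at most $2N/\ell$ bits from its BS, which takes time $O(LN/\ell)$. Even if all paths pass through its block, a node forwards at most $2N/\ell$ bits and receives at most $2N/\ell+1\le3N/\ell$ bits. So all the later hops together form $3N/\ell$ times an $a_*$-local demand. With successive messages pipelined, they take time $3(N/\ell)\tau(a_*)\lesssim N/\ell$.\hfill$\square$

\section{Proof of Theorem \ref{th:wide}}
\label{app:wide}

We move the cut outward, past the nodes nearest to a BS. Define $r$ and $\theta$ by
\begin{equation}\label{eq:r}
r^{3\alpha+6}=\ell^{1-2/\alpha},\qquad\theta=r^{2-\alpha}.
\end{equation}
Then $r\to\infty$, $r^3=o(N)$, and $\theta=\ell^{-\delta}$ with $\delta=\delta(\alpha)>0$. The \emph{disc} of a BS $b$ is the disc of radius $r$ around it. Call $b$ \emph{good} if
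\begin{enumerate}
\item its cell holds at least $N/2$ nodes, and its disc at most $r^3$;
\item no node $u$ has $r<d_{bu}\le r(1+r^{-3})$;
\item $\sum_{u:\,d_{bu}>r}d_{bu}^{-2}\le\log^2n$.
\end{enumerate}
The disc has area $\pi r^2$, the annulus has area $O(1/r)$, and the sum has mean $O(\log n)$. By the Markov and Chernoff bounds, each BS is good with probability $1-o(1)$, uniformly over the BSs. So w.h.p.\ at least half of them are good.

Let $b$ be good. For any antenna $i$ in its disc and any node $u$ outside, conditions 2 and 3 give
\begin{equation}\label{eq:good}
d_{iu}\ge d_{bu}-r\ge\frac{d_{bu}}{2r^3},\qquad
\sum_{u:\,d_{bu}>r}d_{bu}^{-\alpha}\le\theta\log^2n.
\end{equation}

\emph{Downlink.} Cut out one good disc, so that $\Omega(N)$ messages cross. By the triangle inequality, the signal from the disc reaches an outside node $u$ with root mean square amplitude at most
\[
O(\sqrt\sigma)\,d_{bu}^{-\alpha/2}\left(\sqrt\ell+r^3(2r^3)^{\alpha/2}\right).
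\]
The last factor is $O(\sqrt\ell)$ by \eqref{eq:r}. Squaring and summing over $u$, we get $T\lesssim\ell\sigma\theta$ from \eqref{eq:cut} and \eqref{eq:good}.

\emph{Uplink.} Put all good discs on the receiving side, so that $\Omega(n)$ messages cross. The rows of $\G$ are the antennas in these discs, and its columns are the remaining nodes. Define
\[
w_u=\theta+\ell\sum_{b\text{ good}}d_{bu}^{-\alpha},\qquad
X_{iu}=G_{iu}/\sqrt{w_u}.
\]
By \eqref{eq:good}, each column of $\X$ has squared norm at most $(\ell+r^3(2r^3)^\alpha)/\ell=O(1)$. A row that belongs to the disc of $b$ has squared norm at most
\[
\begin{split}
(2r^3)^\alpha\sum_u\frac{d_{bu}^{-\alpha}}{\theta+\ell d_{bu}^{-\alpha}}
&\le\frac{(2r^3)^\alpha}{\ell}\Big(\frac{\ell}{\theta}\Big)^{2/\alpha}\sum_ud_{bu}^{-2}\\
&=O(\log^2n).
\end{split}
\]
Here we used $x/(1+x)\le x^{2/\alpha}$, then $\theta^{-2/\alpha}\le r^2$, \eqref{eq:r} and condition 3.

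We need the following case of the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. If an $n_1\times n_2$ matrix $\X$ has independent centered entries of fixed moduli, and all its rows and columns have norm at most $\kappa$, then its spectral norm satisfies
\[
\Pr(\|\X\|\ge t)\le(n_1+n_2)\exp\Big(\frac{-t^2/2}{\kappa^2+\kappa t/3}\Big).
\]
Given the positions, apply it with $\kappa=O(\log n)$ and $t=\log^3n$. This gives $\|\X\|\lesssim1$ for typical phases. Since $Q_{uu}=O(\sigma)$, \eqref{eq:good} yields
\[
\tr(\G\Q\G^H)\le\|\X\|^2\sum_uw_uQ_{uu}\lesssim(n+m\ell)\sigma\theta .
\]
As $m\ell=\Theta(n)$, the bound \eqref{eq:cut} gives $R/W\lesssim\sigma\theta$, that is, $T\lesssim\ell\sigma\theta$.\hfill$\square$

\begin{thebibliography}{11}

\bibitem{GERG}
F.~G\'omez-Cuba, E.~Erkip, S.~Rangan, and F.~J. Gonz\'alez-Casta\~no, ``Capacity scaling of cellular networks: Impact of bandwidth, infrastructure density and number of antennas,'' arXiv:1705.09373, 2017.

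\bibitem{GK}
P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.

\bibitem{OLT}
A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.

\bibitem{NGS}
U.~Niesen, P.~Gupta, and D.~Shah, ``On capacity scaling in arbitrary wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

\bibitem{OJTL}
A.~\"Ozg\"ur, R.~Johari, D.~Tse, and O.~L\'ev\^eque, ``Information theoretic operating regimes of large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.

\bibitem{Shin}
W.-Y. Shin, S.-W. Jeon, N.~Devroye, M.~H. Vu, S.-Y. Chung, Y.~H. Lee, and V.~Tarokh, ``Improved capacity scaling in wireless networks with infrastructure,'' arXiv:0811.0726, 2008.

\bibitem{JC}
S.-W. Jeon and S.-Y. Chung, ``Capacity scaling of single-source wireless networks: Effect of multiple antennas,'' arXiv:0901.3880, 2009.

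\bibitem{GRE}
F.~G\'omez-Cuba, S.~Rangan, and E.~Erkip, ``Scaling laws for infrastructure single and multihop wireless networks in wideband regimes,'' arXiv:1404.7022, 2014.

\bibitem{Marzetta}
T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, 2010.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Tropp}
J.~A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol.~12, no.~4, 2012.

\end{thebibliography}

\end{document}
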